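\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\st}{st}

\title[Factorization through trees in the same target]{Quantitative factorization through trees without enlarging the target}
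\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a $1$-Lipschitz map from $[0,1]^{2+m}$ to an arbitrary length space, with Azzam--Schul mapping content less than $\delta$, is uniformly close to a map into the \emph{same} space that factors through a tree by $1$-Lipschitz maps. The optimal error is of order $\delta^{1/(2+m)}$ if $m\geq1$ and $\sqrt{\delta\log(1/\delta)}$ if $m=0$. For normed and CAT(0) targets the logarithm disappears. This strengthens a theorem of David--Schul, in which the approximating map takes values in $\ell^\infty$ and no rate is given. We also show that in higher rank the target cannot be preserved.
\end{abstract}

\maketitle

\section{Introduction}

Lipschitz maps of rank one on a cube factor through trees, and maps that are nearly of rank one nearly do so. Our aim is to find out how nearly, when neither the target space nor the Lipschitz constant is allowed to change. We begin by recalling the terms involved.

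\begin{definition}
A \emph{metric tree} is a geodesic space in which any two points are joined by only one arc. It is \emph{finite} if it is a finite union of arcs. A map $g$ \emph{factors through a tree} if $g=h\circ\phi$, where $\phi$ is a Lipschitz map into a metric tree $T$ and $h$ is a Lipschitz map defined on $T$. It does so \emph{by $1$-Lipschitz maps} if $\phi$ and $h$ can be taken $1$-Lipschitz.
\end{definition}

Such a map may have a large image, as does Kaufman's map of $[0,1]^3$ onto $[0,1]^2$ \cite{Ka}. The quantity that detects factorization was introduced by Azzam and Schul \cite{AS}. We use the two versions of it given in \cite{DS1}.

\begin{definition}
Let $Q_0=[0,1]^{n+m}$ and let $f$ map $Q_0$ to a metric space. The \emph{mapping contents} of $f$ are
\begin{align*}
\HH^{n,m}_\infty(f,Q_0)&=\inf\sum_i\HH^n_\infty(f(Q_i))\operatorname{side}(Q_i)^m,\\
\hat\HH^{n,m}_\infty(f,Q_0)&=\inf\sum_i\HH^n_\infty(f(S_i))\diam(S_i)^m.
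\end{align*}
The infima are over countable covers of $Q_0$ by dyadic cubes $Q_i\subseteq Q_0$ and by arbitrary sets $S_i\subseteq Q_0$, respectively, and $\HH^n_\infty$ is Hausdorff content.
\end{definition}

Building on work of Wenger and Young \cite{WY}, Esmayli and Haj\l asz \cite{EH} proved that a Lipschitz map on $[0,1]^{2+m}$ factors through a tree exactly when its $(2,m)$-mapping content vanishes. David and Schul deduced the following stability theorem, together with a converse. We write $d_\infty(f,g)=\sup_x d(f(x),g(x))$.

\begin{theorem}[David--Schul, Theorem A of \cite{DS2}]\label{thm:DS}
Given $m\geq0$ and $\epsilon>0$, there is $\delta>0$ such that every $1$-Lipschitz $f\colon[0,1]^{2+m}\to\ell^\infty$ with $\HH^{2,m}_\infty(f,Q_0)<\delta$ satisfies $d_\infty(f,g)<\epsilon$ for some $g\colon Q_0\to\ell^\infty$ that factors through a tree by $1$-Lipschitz maps.
\end{theorem}

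The image of any Lipschitz map on $Q_0$ embeds isometrically in $\ell^\infty$, so the hypothesis that $f$ maps to $\ell^\infty$ costs nothing. The conclusion is another matter. If $f$ takes values in a normed space or a manifold $Y\subseteq\ell^\infty$, then $g$ need not, and a retraction back to $Y$, when there is one, will generally raise the Lipschitz constant. In addition, the proof of Theorem \ref{thm:DS} is by compactness. This leaves two questions.

\begin{question}\label{q:1}
Can $g$ be found in the original target, with $\delta$ independent of that target?
\end{question}

\begin{question}\label{q:2}
If so, what is the optimal relation between $\epsilon$ and $\delta$?
\end{question}

Our main theorem answers both questions for length spaces.

\begin{maintheorem}\label{thm:main}
Let $m\geq0$, let $Y$ be a length space, and let $f\colon Q_0=[0,1]^{2+m}\to Y$ be $1$-Lipschitz with $\HH^{2,m}_\infty(f,Q_0)<\delta$. Then there is a map $g\colon Q_0\to Y$ that factors through a finite tree by $1$-Lipschitz maps and satisfies
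\[
d_\infty(f,g)\leq
\begin{cases}
C\,\delta^{1/(2+m)}&\text{if }m\geq1,\\
C\sqrt{\delta\log(e+1/\delta)}&\text{if }m=0,
\end{cases}
\]
where $C$ depends only on $m$. Moreover, $\length(g\circ\gamma)\leq\length(f\circ\gamma)$ for every path $\gamma$ in $Q_0$.
\end{maintheorem}

Both rates are optimal, including the logarithm, and the assumption on $Y$ cannot be dropped.

\begin{maintheorem}\label{thm:sharp}
For each $m\geq0$ there is $c>0$ such that the following holds for all small $\delta>0$. In each case below there is a $1$-Lipschitz map $f\colon Q_0\to Y$ with $\HH^{2,m}_\infty(f,Q_0)<\delta$ for which the stated bound holds for every $1$-Lipschitz $g\colon Q_0\to Y$ that factors through a tree.
\begin{enumerate}[(i)]
\item $Y=\RR^2$, and $d_\infty(f,g)\geq c\,\delta^{1/(2+m)}$.
\item $m=0$, $Y$ is a compact geodesic space depending on $\delta$, and $d_\infty(f,g)\geq c\sqrt{\delta\log(1/\delta)}$.
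\item $Y$ is a compact metric space depending on $\delta$, and $d_\infty(f,g)\geq c$.
\end{enumerate}
\end{maintheorem}

A weak form of convexity removes the logarithm. Following \cite{DL}, a \emph{conical bicombing} on $Y$ assigns to all $y,z\in Y$ a constant speed geodesic $\sigma(y,z,\cdot)\colon[0,1]\to Y$ from $y$ to $z$, so that
\begin{equation}\label{eq:conical}
d(\sigma(y,z,t),\sigma(y',z',t))\leq(1-t)\,d(y,y')+t\,d(z,z').
\end{equation}
Convex subsets of normed spaces, CAT(0) spaces and injective spaces all have one.

\begin{maintheorem}\label{thm:convex}
If $Y$ has a conical bicombing, then Theorem \ref{thm:main} holds with $d_\infty(f,g)\leq C\delta^{1/(2+m)}$ for every $m\geq0$.
\end{maintheorem}

In the plane, $\HH^2_\infty$ is comparable to area, so we obtain a purely Euclidean statement.

\begin{corollary}
If $f\colon[0,1]^2\to\RR^2$ is $1$-Lipschitz and its image has area less than $\delta$, then $f$ is within $C\sqrt\delta$ of a $1$-Lipschitz map $g\colon[0,1]^2\to\RR^2$ whose image has finite length and which satisfies $|Dg(x)v|\leq|Df(x)v|$ for almost every $x$ and all $v$.
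\end{corollary}

David and Schul also proved a version of Theorem \ref{thm:DS} for every $n$, in which $g\colon Q_0\to\ell^\infty$ is $1$-Lipschitz and $\HH^{n,m}_\infty(g,Q_0)=0$ \cite[Theorem B]{DS2}. For that version Question \ref{q:1} has a negative answer as soon as $n\geq3$, even for smooth targets.

\begin{maintheorem}\label{thm:higher}
Let $n\geq3$ and $m\geq0$. There is $\epsilon=\epsilon(n)>0$ with the following property. For every $\delta>0$ there are a Riemannian metric on $Y=[0,1]^n$ and a $1$-Lipschitz map $f\colon[0,1]^{n+m}\to Y$ with $\HH^{n,m}_\infty(f,Q_0)<\delta$, such that $d_\infty(f,g)\geq\epsilon$ for every $1$-Lipschitz $g\colon Q_0\to Y$ with $\HH^{n,m}_\infty(g,Q_0)=0$.
\end{maintheorem}

\begin{remark}
The converse half of \cite[Theorem A]{DS2} holds in every target, by embedding in $\ell^\infty$, and we do not revisit it. We also do not obtain a rate in \cite[Theorem B]{DS2} for $n\geq3$.
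\end{remark}

\subsection{Additional results: H\"older maps and other domains}

Theorems \ref{thm:main} and \ref{thm:convex} are special cases of the next result. The definition of $\hat\HH^{2,m}_\infty$ makes sense on any metric space, and on the cube
\begin{equation}\label{eq:hat}
\hat\HH^{2,m}_\infty(f,Q_0)\leq(2+m)^{m/2}\,\HH^{2,m}_\infty(f,Q_0).
\end{equation}

\begin{maintheorem}\label{thm:general}
Let $M$ be $[0,1]^{2+m}$ or a closed connected Riemannian manifold of dimension $2+m$ with $H^1(M;\ZZ)=0$, and write $|x-x'|$ for its distance. Let $0<\alpha\leq1$, let $Y$ be a length space, and let $f\colon M\to Y$ satisfy $d(f(x),f(x'))\leq|x-x'|^\alpha$ and $\hat\HH^{2,m}_\infty(f,M)<\delta$.

Then there are a finite metric tree $T$, a $1$-Lipschitz map $h\colon T\to Y$, a map $\phi\colon M\to T$, and $\eta>0$ such that
\begin{equation}\label{eq:local}
d_T(\phi(x),\phi(x'))\leq d(f(x),f(x'))\quad\text{whenever }|x-x'|<\eta,
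\end{equation}
and
\[
d_\infty(f,h\circ\phi)\leq
\begin{cases}
C\,\delta^{\alpha/(m+2\alpha)}&\text{if $m\geq1$ or $Y$ has a conical bicombing},\\
C\sqrt{\delta\log(e+1/\delta)}&\text{otherwise}.
\end{cases}
\]
The constant $C$ depends only on $M$ and $\alpha$.
\end{maintheorem}

\begin{remark}
The condition on $H^1$ is necessary. If it fails, there is a $1$-Lipschitz map from $M$ to a small circle that is not null-homotopic. This map has zero content and is not a uniform limit of circle-valued maps that factor through trees.
\end{remark}

\subsection{Related work and the idea of the proof}

Z\"ust \cite{Zu} studied exact factorization of H\"older maps through trees, and Goldstein and Haj\l asz \cite{GH} used finite trees to smooth maps of rank one. Small Hausdorff content is known to force small Urysohn width \cite{LLNR,Pa}. From that subject we borrow the device of cutting along level sets of distance functions. Our random grids are a form of the Federer--Fleming averaging argument \cite{FF}.

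With these tools we cut the domain, in a tree-like pattern, along sets whose images have small diameter. We then choose a point in or near each of these images and join the points by almost shortest paths. Each choice may make the resulting tree longer than the image of a competing path, and the difficulty is to keep these errors from adding up.

A similar difficulty is known in coarse geometry. A space quasi-isometric to a tree is approximated by an abstract tree with bounded additive error \cite{Ke}, but in general not by a tree lying inside the space; see \cite[Section 5]{Ke} and \cite{BS}. For graphs, spanning trees achieve a logarithmic error \cite{BR}. Our example for Theorem \ref{thm:sharp}(ii) is akin to these obstructions. For the upper bounds we use the heavy path decomposition of Sleator and Tarjan \cite{ST}. When $m\geq1$, mapping content supplies weights for which the errors form a geometric series. For Theorem \ref{thm:convex}, we instead pay for the errors by contracting the target.

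\section{Preliminaries}

Hausdorff content is $\HH^n_\infty(A)=\inf\sum_j\diam(U_j)^n$, the infimum being over countable covers of $A$. We set $0^0=1$. We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on the dimensions, $M$ and $\alpha$.

\subsection{Trees}\label{subsec:trees}

We use the following standard facts about a metric tree $T$, in which $[t,t']$ denotes the arc from $t$ to $t'$. A path from $t$ to $t'$ visits all points of $[t,t']$, and the first visits occur in order. A compact connected subset $S$ is a subtree and is contractible. The point of $S$ nearest to $t$ lies on every path from $t$ to $S$, and it is the same for all $t$ in a connected set disjoint from $S$.

Complete metric trees are \emph{injective} \cite{AP,Ki}: a $1$-Lipschitz map into such a tree from a subset of a metric space has a $1$-Lipschitz extension to the whole space. The same holds for pseudometric spaces, by passing to the quotient.

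\subsection{The domain}\label{subsec:domain}

Let $M$ and $\alpha$ be as in Theorem \ref{thm:general}, and put
\[
\rho(x,x')=|x-x'|^\alpha,\qquad\mu=m/\alpha,\qquad D=(2+m)/\alpha.
\]
Boundaries are relative to $M$ unless a subscript says otherwise. Since $M$ is geodesic, and by comparison of volumes, we have:
\begin{enumerate}[(M1)]
\item If $x\in\Omega\subseteq M$ and $x'\notin\Omega$, then some $z\in\partial\Omega$ has $\rho(x,z)\leq\rho(x,x')$ and $\rho(x',z)\leq\rho(x,x')$.
\item With respect to $\rho$, an $\ell$-separated set of diameter at most $R$ has at most $K(1+R/\ell)^D$ points.
\end{enumerate}
Here $K=K(M,\alpha)\geq1$ is fixed large enough for the next lemma to hold as well.

An \emph{$r$-grid} is a pair $(\cC,X)$ with the following properties. The family $\cC$ is a finite cover of $M$ by compact connected sets of $\rho$-diameter at most $r$, called \emph{cells}. The set $X\subseteq M$ is homeomorphic to a connected finite polyhedron with $H^1(X;\ZZ)=0$. Each cell meets $X$ in a non-empty connected set, and two cells that intersect have a common point in $X$.

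\begin{lemma}\label{lem:grid}
For $0<r\leq1$ there is a random $r$-grid $(\cC,X)$ such that every compact set $S\subseteq M$ meets $X$ with probability at most $K(\diam_\rho(S)/r)^\mu$.
\end{lemma}

\begin{proof}
Suppose first that $M$ is the cube. Let $s=r^{1/\alpha}/(2+m)$ and choose $\xi$ uniformly in $[0,s]^{2+m}$. The hyperplanes $x_j=\xi_j+ks$, $k\in\ZZ$, cut $M$ into closed boxes, which we take as cells. Let $X$ be the set of points of $M$ lying on at least $m$ of these hyperplanes. Let $B$ be the convex hull of $M\cap(\xi+s\ZZ^{2+m})$. The straight-line deformation of $M$ onto $B$ along the nearest point projection preserves $X$ and every cell, and $X\cap B$ is the $2$-skeleton of a cubical subdivision of the box $B$. It follows that $(\cC,X)$ is an $r$-grid. A set of Euclidean diameter $t$ meets the $j$th family of hyperplanes with probability at most $t/s$, independently for different $j$. It therefore meets $X$ with probability at most $\binom{2+m}{2}(t/s)^m$.

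Now let $M$ be a closed manifold and put $s=r^{1/\alpha}/2$. By subdividing a smooth triangulation, identify $M$ in a bi-Lipschitz way with a finite cube complex. Subdivide this evenly into cubes whose diameters in $M$ are at most $s$ and comparable to $s$. Let $X_s$ be the $2$-skeleton, so that $H^1(X_s;\ZZ)=H^1(M;\ZZ)=0$. In any ball of radius $s$, the $2t$-neighborhood of $X_s$ has volume $\lesssim s^2t^m$.

Embed $M$ smoothly in a Euclidean space, and let $\psi_\xi(x)$ be the point of $M$ nearest to $x+\xi$, with $\xi$ uniform in the ball of radius $cs$ about $0$. If $c=c(M)$ is small, then $\psi_\xi$ is a $2$-bi-Lipschitz diffeomorphism, and for fixed $x$ the law of $\psi_\xi(x)$ is supported in $B(x,s)$ and has density $\lesssim s^{-2-m}$. Pull back the cubes and $X_s$ by $\psi_\xi$ to obtain $(\cC,X)$. If a set of diameter $t$ contains $x$ and meets $X$, then $\psi_\xi(x)$ is within $2t$ of $X_s$. This has probability $\lesssim(t/s)^m$.
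\end{proof}

The hypothesis on $H^1$ enters through the following classical fact.

\begin{lemma}\label{lem:unicoherent}
Let $X$ be a connected finite polyhedron with $H^1(X;\ZZ)=0$, let $U\subseteq X$ be non-empty, closed and connected, and let $G$ be a component of $X\setminus U$. Then $\partial_XG$ is a non-empty connected subset of $U$.
\end{lemma}

\begin{proof}
Each component of $X\setminus U$ is open and has non-empty boundary contained in $U$. Hence $X\setminus G$ is connected. If $\partial_XG$ is disconnected, there is a continuous $\theta\colon X\to[0,1]$ with $\theta(\partial_XG)=\{0,1\}$. The map equal to $e^{i\pi\theta}$ on $\overline G$ and to $e^{-i\pi\theta}$ on $X\setminus G$ is continuous, so it has a continuous argument $\Theta$. Then $\Theta-\pi\theta$ is constant on $\overline G$ and $\Theta+\pi\theta$ is constant on $X\setminus G$. Thus $\theta$ is constant on $\partial_XG$, a contradiction.
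\end{proof}

\section{Lower bounds for the approximation error}

Here we prove Theorems \ref{thm:sharp} and \ref{thm:higher}. The later sections do not depend on this one.

\subsection{A bump}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $s$ be the largest power of $1/2$ not exceeding $\delta^{1/(2+m)}$, let $z$ be the center of $[0,s]^{2+m}$, and set
\[
f(x)=(1-2|x-z|/s)_+\,(x_1-z_1,\ x_2-z_2).
\]
This map is $1$-Lipschitz, has $|f|\leq s/8$, and vanishes outside $[0,s]^{2+m}$. Hence $\HH^{2,m}_\infty(f,Q_0)\leq s^{2+m}/16<\delta$. It sends the circle $\gamma$ of radius $s/4$ about $z$, parallel to the $x_1x_2$-plane, once around the circle of radius $s/8$ about $0$. If $d_\infty(f,g)<s/8$, then $g\circ\gamma$ avoids $0$ and winds once around it. But if $g$ factors through a tree, then $g\circ\gamma$ is null-homotopic within its own image.
\end{proof}

The maps $s^{\alpha-1}f$ show in the same way that the exponent $\alpha/(m+2\alpha)$ in Theorem \ref{thm:general} is optimal.

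\subsection{A target in which errors accumulate}

Fix an integer $k\geq1$ and $0<\ell\leq8^{-k-1}$, and put $w=\ell/k$. Let $\Gamma$ be the graph with two vertices $o,p$ and three oriented edges of length $\ell$: an edge $e_0$ from $o$ to $p$, and edges $e_+,e_-$ from $p$ to $o$.

We form $Y$ by thickening $e_0$. Take the rectangle $R=[0,\ell]\times[-w,w]$ with the taxicab metric, collapse its left side to a point $o$, and join each corner $(\ell,\pm w)$ to $o$ by an edge $e_\pm$ of length $\ell$. With its length metric, $Y$ is a compact geodesic space. Collapsing the vertical segments of $R$ gives a $1$-Lipschitz map $\pi\colon Y\to\Gamma$. Since $R$ is covered by $k$ sets of diameter at most $3w$,
\begin{equation}\label{eq:contentY}
\HH^2_\infty(Y)\leq9\ell^2/k.
\end{equation}

\begin{proposition}\label{prop:example}
There is a $1$-Lipschitz map $f\colon[0,1]^2\to Y$ such that $d_\infty(\pi\circ f,\pi\circ g)\geq\ell/4$ for every $1$-Lipschitz $g\colon[0,1]^2\to Y$ that factors through a tree.
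\end{proposition}

\begin{proof}
\emph{The map.} Let $\tilde\Gamma$ be the universal cover of $\Gamma$. Thickening each lift of $e_0$ gives a locally isometric covering $P\colon\tilde Y\to Y$ and a collapsing map $\tilde\pi\colon\tilde Y\to\tilde\Gamma$. Fix a lift $o_\emptyset$ of $o$. Let the \emph{height} $\lambda\colon\tilde\Gamma\to\RR$ vanish at $o_\emptyset$ and increase at unit speed along oriented edges. We regard $\lambda$ also as a function on $\tilde Y$.

For a word $a$ in the letters $+,-$, define inductively $R_a$ to be the rectangle issuing from $o_a$, and $o_{a\pm}$ to be the end of the edge leaving its corner $(\ell,\pm w)$. Thus $\lambda(o_a)=2|a|\ell$. Let $Z$ be the union of these rectangles and edges over $|a|<k$. For $|a|<k$, let $Z_a$ consist of the right side of $R_a$ and the part of $Z$ beyond it. For $|a|=k$, let $Z_a=\{o_a\}$.

Let $c\colon[0,1]\to Z$ visit the points $o_a$ with $|a|=k$ in lexicographic order. Between consecutive words with longest common prefix $a$, we let $c$ descend to the right side of $R_a$, cross it, and ascend. This takes length at most $4k\ell$ and stays in $Z_a$. Give $c$ constant speed $\Lambda$, so that $\Lambda\leq2^{k+2}k\ell\leq1/(4k)$. Let $J_a$ be the interval between the visits to the first and last words that begin with $a$. Then $J_{a\pm}\subseteq J_a$ and $c(J_a)\subseteq Z_a$, and $J_a$ is a point if $|a|=k$.

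For $z\in Z$ and $t\geq0$, let $z[t]$ be the point of height $\min\{t,\lambda(z)\}$ reached from $z$ by moving backwards in $Z$ along edges and horizontal segments. The map $z\mapsto z[t]$ is continuous and does not increase lengths, and $t\mapsto z[t]$ is $1$-Lipschitz. With $\theta=\sqrt{1-\Lambda^2}$, the map
\[
F(x_1,x_2)=c(x_2)[\theta x_1]
\]
is therefore $1$-Lipschitz, by the Cauchy--Schwarz inequality. Put $f=P\circ F$ and $L=2k\ell/\theta$. Then $F(0,\cdot)=o_\emptyset$ and $F(L,\cdot)=c$, and
\begin{equation}\label{eq:L}
L\leq2k\ell(1+\Lambda^2)\leq2k\ell+\ell/4<1.
\end{equation}

\emph{The lower bound.} Suppose that $g=h\circ\phi$ is $1$-Lipschitz, with $\phi$ mapping onto a tree $T$, and that $d_\infty(\pi f,\pi g)<\ell/4$. Lift $h$ to $H\colon T\to\tilde Y$ so that $\tilde\pi H\phi$ and $\tilde\pi F$ are less than $\ell/4$ apart at one point. Distances up to $\ell$ in $\tilde\Gamma$ are preserved by the projection to $\Gamma$, so by continuity
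\begin{equation}\label{eq:liftclose}
d_\infty(\tilde\pi H\phi,\tilde\pi F)<\ell/4.
\end{equation}
Consider the subtrees $B=\phi(\{0\}\times[0,1])$ and $T_a=\phi(\{L\}\times J_a)$. By \eqref{eq:liftclose} we have $\lambda H<\ell/4$ on $B$ and $\lambda H>3\ell/4$ on $T_\emptyset$, so these two are disjoint. Let $t_*\in B$ be nearest to $T_\emptyset$, and let $t_a\in T_a$ be nearest to $t_*$. Then $t_a\in[t_*,t_{a\pm}]$ and $[t_a,t_{a\pm}]\subseteq T_a$. Define the \emph{excess} of an oriented arc $[t,t']$ to be
\[
\length(H|_{[t,t']})-\bigl(\lambda H(t')-\lambda H(t)\bigr).
\]
It is non-negative and additive along arcs.

Let $|a|<k$, and let $V$ be the component of $\tilde Y\setminus\{o_a\}$ containing $Z_a$. Define $v\colon V\to[-w,w]$ to be the second coordinate on $R_a$, and to equal $\pm w$ on everything attached at the corner $(\ell,\pm w)$. The length of a path in $V$ is at least the sum of the absolute changes of $\lambda$ and $v$ along it. By \eqref{eq:liftclose}, $H(T_a)\subseteq V$ and $v(H(t_{a\pm}))=\pm w$. Whatever the value of $v(H(t_a))$, one of the two arcs $[t_a,t_{a\pm}]$ thus has excess at least $w$.

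Choosing $k$ signs in this way, we find a word $a$ of length $k$ such that $[t_*,t_a]$ has excess at least $kw=\ell$. By \eqref{eq:liftclose},
\[
\length(H|_{[t_*,t_a]})\geq\ell+2k\ell-\ell/2.
\]
On the other hand, $\phi$ maps the segment $[0,L]\times J_a$ to a path from $B$ to $t_a$, which runs through $[t_*,t_a]$. Since $g$ is $1$-Lipschitz, $\length(H|_{[t_*,t_a]})\leq L$. This contradicts \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii) and (iii)]
For (ii), take $k=\lfloor\frac1{10}\log(1/\delta)\rfloor$ and $\ell=\frac14\sqrt{k\delta}$. For small $\delta$ we have $k\geq1$ and $\ell\leq8^{-k-1}$, and the claim follows from \eqref{eq:contentY} and Proposition \ref{prop:example}.

For (iii), take $k=1$ and $\ell=1/64$. For $0<\tau<\ell$, give $Y$ the metric
\[
d_\tau(y,y')=\max\bigl\{d_\Gamma(\pi y,\pi y'),\ \min\{d_Y(y,y'),\tau\}\bigr\}.
\]
Then $d_\tau\leq d_Y$, with equality whenever $d_\tau<\tau$. So a map from a geodesic space to $Y$ has the same Lipschitz constant for both metrics. For $d_\tau$, the rectangle $R$ is covered by $\lceil\ell/\tau\rceil$ sets of diameter at most $\tau$, so $\HH^2_\infty(Y,d_\tau)\lesssim\tau$. Proposition \ref{prop:example} still gives $d_\infty(f,g)\geq1/256$. If $m\geq1$, compose $f$ with the projection to the first two coordinates, and restrict $g$ to a corresponding $2$-dimensional face.
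\end{proof}

\subsection{Higher rank}

The target will be a thin slab whose bottom face is short in one direction and whose top face is short in another.

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Put $p=n-1\geq2$. Let $r=r(n)>0$ be small, let $0<\tau\leq r$, and give $Y=[0,1]^p\times[0,1]$ the metric
\[
(1+\zeta)^2dy_1^2+(2-\zeta)^2dy_2^2+dy_3^2+\dots+dy_p^2+\tau^2d\zeta^2.
\]
Then $\HH^n_\infty(Y)\lesssim\tau$. With $B=[0,r]^p$ and $\theta=\sqrt{1-3r^2}$, define on $B\times[0,1]$
\[
f(x,t)=\Bigl(\frac{\theta x_1}{1+t},\ \frac{\theta x_2}{2-t},\ \theta x_3,\dots,\theta x_p,\ t\Bigr).
\]
In the metric of $Y$ we have $|D_xf\,v|=\theta|v|$ and $|\partial_tf|^2\leq3r^2$, so $f$ is $1$-Lipschitz. Extend $f$ to $Q_0$ by composing with the nearest point projection onto $B\times[0,1]\times\{0\}$. For small $\tau$ we have $\HH^{n,m}_\infty(f,Q_0)<\delta$.

Suppose that $g$ is $1$-Lipschitz, has zero content, and satisfies $d_\infty(f,g)<r^2$. Zero content is equivalent to the derivative having rank less than $n$ almost everywhere \cite[Theorem 1.3]{EH}. Fixing suitable values of the last $m$ variables, we may thus regard $g=(G,\zeta)$ as a map on $B\times[0,1]$ with $\det Dg=0$ almost everywhere. Note that $G$ is $1$-Lipschitz into Euclidean $\RR^p$.

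On each segment of $B\times\{0\}$ in the $x_1$-direction we have $|\partial_1G_1|\leq(1+\zeta)^{-1}\leq1-\zeta/2$, while $G_1$ increases by at least $\theta r-2r^2$. So the integral of $\zeta$ over the segment is at most $10r^2$. Arguing likewise in the $x_2$-direction on $B\times\{1\}$, we get
\begin{equation}\label{eq:layers}
\int_B\zeta(x,0)\,dx+\int_B(1-\zeta(x,1))\,dx\leq20\,r^{p+1}.
\end{equation}

Let $\psi$ be a smooth function supported in $[r/8,r/4]^p$ with $\int\psi=1$ and $|\psi|\lesssim r^{-p}$. Put $J=\psi(G)\det D_xG$, so that $|J|\lesssim r^{-p}$. For small $r$, the map $G$ sends $\partial B\times[0,1]$ outside the support of $\psi$, and each $G(\cdot,t)$ has degree one over that support. Hence $\int_BJ(x,1)\,dx=1$. The form $\omega=\zeta\,\psi(y)\,dy_1\wedge\dots\wedge dy_p$ satisfies $g^*d\omega=0$ almost everywhere, so Stokes' theorem for Lipschitz maps gives $\int_B(\zeta J)(x,1)\,dx=\int_B(\zeta J)(x,0)\,dx$. By \eqref{eq:layers},
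\[
1=\int_B(\zeta J)(x,0)\,dx+\int_B((1-\zeta)J)(x,1)\,dx\lesssim r.
\]
This is false if $r$ is small, depending only on $n$. We may take $\epsilon=r^2$.
\end{proof}

\section{Cutting the domain into branches}\label{sec:branches}

From now on $f\colon M\to Y$ and $\delta$ are as in Theorem \ref{thm:general}, so $f$ is $1$-Lipschitz with respect to $\rho$. Take a cover witnessing $\hat\HH^{2,m}_\infty(f,M)<\delta$, intersect each of its members with the preimages of a nearly optimal cover of its image, and take closures. This gives a countable cover of $M$ by non-empty compact sets $S_i$ such that
\begin{equation}\label{eq:cover}
\sum_ia_i^2s_i^\mu<\delta,\qquad\text{where }a_i=\diam f(S_i),\quad s_i=\diam_\rho S_i.
\end{equation}
For every connected set $A\subseteq M$,
\begin{equation}\label{eq:connected}
\diam f(A)\leq\sum_{i:\,S_i\cap A\neq\emptyset}a_i.
\end{equation}
Indeed, for $x\in A$ the function $d(f(\cdot),f(x))$ maps $A$ onto an interval containing $0$, and maps $S_i$ to a set of diameter at most $a_i$.

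In this section and the next we fix $\ell\in(0,1]$ and assume that
\begin{equation}\label{eq:ell}
\ell^2\geq2\delta\ \text{ if }m=0,\qquad\ell^{\mu+2}=2\cdot4^\mu K\delta\ \text{ if }m\geq1.
\end{equation}
We put $N=K(1+\diam_\rho(M)/\ell)^D$. By (M2), this bounds the size of every $\ell$-separated set in $(M,\rho)$.

\subsection{Splitting one branch}

\begin{definition}
A \emph{branch} $b$ consists of a non-empty compact set $\Omega_b\subseteq M$, a compact connected set $A_b\supseteq\partial\Omega_b$, and a point $x_b\in A_b$, such that the \emph{width} $w_b=\diam f(A_b)$ is at most $\ell$.
\end{definition}

For a branch $b$ we write $u_b=d(f(\cdot),f(x_b))$ and
\[
W_b=\{x\in\Omega_b:4\ell\leq u_b(x)\leq5\ell\},\qquad I_b=\{i:S_i\cap W_b\neq\emptyset\}.
\]
The next lemma bounds the width of a cut through $W_b$, made with an $r$-grid, by
\[
\kappa_b(r)=2r+\frac1\ell\sum_{i\in I_b}a_i^2\min\{1,K(s_i/r)^\mu\}.
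\]

\begin{lemma}\label{lem:split}
Let $b$ be a branch and let $r>0$ satisfy $\kappa_b(r)\leq\ell$. Then there is a finite family of branches $b'$, which is empty if $W_b$ is empty, such that:
\begin{enumerate}[(a)]
\item the sets $\Omega_{b'}$ are pairwise disjoint subsets of $\Omega_b\setminus A_b$;
\item $w_{b'}\leq\kappa_b(r)$;
\item $3\ell\leq u_b\leq6\ell$ on each $A_{b'}$;
\item $u_b\leq6\ell$ on $\Omega_b\setminus\bigcup_{b'}\Omega_{b'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $b$. Note that $r\leq\ell/2$. By Lemma \ref{lem:grid} there is an $r$-grid $(\cC,X)$ for which the set $I'=\{i\in I:S_i\cap X\neq\emptyset\}$ satisfies $\sum_{I'}a_i^2\leq\ell(\kappa(r)-2r)$. Since $\diam u(S_i)\leq a_i$, averaging gives $t\in[4\ell,5\ell]$ with
\begin{equation}\label{eq:level}
\sum_{i\in I':\,t\in u(S_i)}a_i\leq\kappa(r)-2r.
\end{equation}

Write $\st(E)$ for the union of the cells that meet a set $E$. If $E$ is connected, then so are $\st(E)$ and $X\cap\st(E)$, by the definition of a grid. As $u\leq2\ell$ on $\st(A)$, the set $X\cap\st(A)$ lies in a single component $U$ of $X\cap\{u\leq t\}$.

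Let $G$ be a component of $X\setminus U$. Say that a cell $c$ \emph{belongs} to $G$ if $c\cap X\subseteq G$. Neither $G$ nor any cell belonging to it meets $A\supseteq\partial\Omega$. Their union is connected, so it is either contained in $\Omega$ or disjoint from $\Omega$. For each $G\subseteq\Omega$ to which some cell belongs, define $b'$ by
\[
\Omega_{b'}=\bigcup\{c:c\text{ belongs to }G\},\qquad A_{b'}=\st(\partial_XG),
\]
with any point of $A_{b'}$ as $x_{b'}$. Cells that intersect do so in $X$, so cells belonging to different components are disjoint. This proves (a).

By Lemma \ref{lem:unicoherent}, $\partial_XG$ is a non-empty connected subset of $U$, so $A_{b'}$ is non-empty and connected. A point of $\partial\Omega_{b'}$ lies both in a cell belonging to $G$ and in a cell $c$ not belonging to $G$. The connected set $c\cap X$ then meets $G$ without being contained in it, and so meets $\partial_XG$. Hence $\partial\Omega_{b'}\subseteq A_{b'}$.

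Since $X$ is locally connected, points of $U$ where $u<t$ are interior to $U$ in $X$. So $u=t$ on $\partial_XG$, which gives (c). Also $\partial_XG\subseteq W\cap X$, because $\Omega$ is closed; in particular $W\neq\emptyset$. Now \eqref{eq:connected} and \eqref{eq:level} give $\diam f(\partial_XG)\leq\kappa(r)-2r$. This proves (b), and shows that $b'$ is a branch.

Finally, let $x\in\Omega$ lie in the cell $c$. If $c$ misses $U$, then it belongs to some $G$, necessarily contained in $\Omega$, and so $x$ lies in some $\Omega_{b'}$. Otherwise $u(x)\leq t+r\leq6\ell$. This proves (d).
\end{proof}

\subsection{The family of branches}

Start from a \emph{root} branch, with $\Omega_b=M$ and $A_b$ a single point, and apply Lemma \ref{lem:split} repeatedly. We call the branches obtained from $b$ its \emph{children}. At each branch we choose $r$, and a number $v_b$ with $\kappa_b(r)\leq v_b\leq\ell$, as follows.

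If $m=0$, we always take
\begin{equation}\label{eq:rzero}
r=\frac{\delta}{2\ell N},\qquad v_b=\frac{2\delta}{\ell}.
\end{equation}
The required inequalities follow from \eqref{eq:cover} and \eqref{eq:ell}.

If $m\geq1$, fix an integer $J$ with $2^J\geq N$. Call $\lambda\in\{1,2^{-1},\dots,2^{-J}\}$ \emph{good} for $b$ if $\kappa_b(\lambda\ell/4)\leq\lambda\ell$. The number $1$ is good, since
\[
\kappa_b(\ell/4)\leq\ell/2+4^\mu K\delta\,\ell^{-\mu-1}=\ell.
\]
Let $\lambda_b$ be the smallest good number, and take $r=\lambda_b\ell/4$ and $v_b=\lambda_b\ell$.

Let $\BB$ be the resulting family. In both cases
\begin{equation}\label{eq:child}
w_{b'}\leq v_b\quad\text{for every child $b'$ of $b$}.
\end{equation}
A \emph{chain} is a sequence $b_0,\dots,b_k$ in $\BB$ in which each $b_j$ is a child of $b_{j-1}$. An \emph{antichain} is a set of branches in $\BB$, each having at least one child, none of which is a descendant of another.

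\begin{lemma}\label{lem:finite}
Every chain $b_0,\dots,b_k$ has $k\leq N$, so $\BB$ is finite. For $b$ in an antichain, the sets $W_b$ are non-empty and have mutual $\rho$-distances at least $\ell$. In particular, an antichain has at most $N$ members.
\end{lemma}

\begin{proof}
For $1\leq j\leq k$ we have $\Omega_{b_j}\neq M$, so we may choose $z_j\in\partial\Omega_{b_j}$. If $i<j$, then $\Omega_{b_{i+1}}$ contains $z_j$ but not $z_i$. Since $u_{b_i}(z_i)\leq\ell$ and $u_{b_i}\geq3\ell$ on $\partial\Omega_{b_{i+1}}$, (M1) gives $\rho(z_i,z_j)\geq2\ell$. Thus $k\leq N$.

In an antichain the sets $\Omega_b$ are disjoint, and $W_b\neq\emptyset$ by Lemma \ref{lem:split}. We have $u_b\geq4\ell$ on $W_b$ and $u_b\leq\ell$ on $\partial\Omega_b$. By (M1), $W_b$ has $\rho$-distance at least $3\ell$ from $M\setminus\Omega_b$.
\end{proof}

The next estimate is what distinguishes $m\geq1$ from $m=0$. A set $S_i$ can meet $W_b$ for many members of an antichain only if it is large, and when $m\geq1$ large sets are penalized in \eqref{eq:cover}. Put $q=\mu+D+2$.

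\begin{lemma}\label{lem:packing}
If $m\geq1$, then $\sum_{b\in\cA}v_b^q\lesssim\ell^q$ for every antichain $\cA$.
\end{lemma}

\begin{proof}
Let $\cA_j=\{b\in\cA:\lambda_b=2^{-j}\}$. It suffices to show that $\#\cA_j\lesssim2^{(q-1)j}$. For $j=J$ this follows from $\#\cA\leq N\leq2^J$.

Let $j<J$, $\lambda=2^{-j-1}$ and $b\in\cA_j$. Since $\lambda$ is not good for $b$,
\[
\sum_{i\in I_b}a_i^2\min\Bigl\{1,K\Bigl(\frac{4s_i}{\lambda\ell}\Bigr)^\mu\Bigr\}>\frac{\lambda\ell^2}{2}.
\]
The indices with $s_i>\ell/\lambda$ contribute at most $\delta(\lambda/\ell)^\mu\leq\lambda\ell^2/4$, by \eqref{eq:cover}, \eqref{eq:ell} and $\mu\geq1$. Therefore
\[
\sum_{i\in I_b,\ s_i\leq\ell/\lambda}a_i^2s_i^\mu\geq\frac{\lambda\ell^2}{4K}\Bigl(\frac{\lambda\ell}{4}\Bigr)^\mu=\frac{\lambda^{\mu+1}\delta}{2}.
\]
By Lemma \ref{lem:finite} and (M2), an index $i$ with $s_i\leq\ell/\lambda$ lies in $I_b$ for at most $K(2/\lambda)^D$ branches $b\in\cA_j$. Summing over $b$ and using \eqref{eq:cover} gives $\#\cA_j\lesssim\lambda^{-\mu-D-1}$.
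\end{proof}

\section{From branches to a tree}\label{sec:tree}

The vertices of our tree will be the branches. We first identify what is needed of their images in $Y$.

\begin{definition}
Let $E\geq\ell$. Points $y_b\in Y$, $b\in\BB$, are \emph{$E$-efficient} if $d(y_b,f(x_b))\leq E$ for all $b$, and
\begin{equation}\label{eq:efficient}
\sum_{j=1}^kd(y_{b_{j-1}},y_{b_j})\leq\sum_{j=1}^kd(z_{j-1},z_j)+E
\end{equation}
for every chain $b_0,\dots,b_k$ and all points $z_j\in f(A_{b_j})$.
\end{definition}

\begin{proposition}\label{prop:tree}
If $E$-efficient points exist, then there are a finite metric tree $T$, a $1$-Lipschitz map $h\colon T\to Y$, a map $\phi\colon M\to T$, and $\eta>0$ such that \eqref{eq:local} holds and $d_\infty(f,h\circ\phi)\leq20E$.
\end{proposition}

\begin{proof}
Let $T$ have vertex set $\BB$, with an edge of length $d(y_b,y_{b'})+\ell/N$ from each $b$ to each child $b'$. By Lemma \ref{lem:split}(c), every edge has length at most $2E+7\ell\leq9E$. As $Y$ is a length space, there is a $1$-Lipschitz map $h\colon T\to Y$ with $h(b)=y_b$.

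For $x\in M$, the branches with $x\in\Omega_b$ form a chain. Let $\beta(x)$ be its last member. By Lemma \ref{lem:split}(d),
\begin{equation}\label{eq:beta}
d(h(\beta(x)),f(x))\leq7E.
\end{equation}
Let $\eta=(\ell/N)^{1/\alpha}$, and define a pseudometric on $M$ by
\[
d_f(x,x')=\inf\sum_{i=1}^Ld(f(p_{i-1}),f(p_i)),
\]
the infimum being over all sequences $x=p_0,\dots,p_L=x'$ with $|p_{i-1}-p_i|<\eta$. We claim that
\begin{equation}\label{eq:coarse}
d_T(\beta(x),\beta(x'))\leq d_f(x,x')+26E.
\end{equation}

Fix such a sequence. Let $b_0$ be the last branch with $x,x'\in\Omega_{b_0}$, and let $b_0,\dots,b_k=\beta(x)$ be a chain. Suppose that $k\geq1$. For $1\leq j\leq k$, let $n_j$ be the largest index such that $p_0,\dots,p_{n_j}\in\Omega_{b_j}$. Then $n_k\leq\dots\leq n_1<L$. By (M1), there is $z_j\in f(A_{b_j})$ within $\ell/N$ of $f(p_{n_j})$. Applying \eqref{eq:efficient} to $b_1,\dots,b_k$, and using $k\leq N$, we obtain
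\[
d_T(b_1,b_k)\leq\sum_{j=2}^kd(z_{j-1},z_j)+E+\ell\leq\sum_{i=1}^{n_1}d(f(p_{i-1}),f(p_i))+E+3\ell.
\]
Thus $d_T(b_0,\beta(x))$ is at most $13E$ plus the sum over an initial part of the sequence lying in $\Omega_{b_1}$. In the same way, $d_T(b_0,\beta(x'))$ is either zero or at most $13E$ plus the sum over a final part lying in the set of a different child of $b_0$. These two parts are disjoint, and \eqref{eq:coarse} follows.

Give $M\times\{0,1\}$ the pseudometric in which distinct points $(x,i)$ and $(x',i')$ are at distance $d_f(x,x')+13E(i+i')$. By \eqref{eq:coarse}, the map $(x,1)\mapsto\beta(x)$ is $1$-Lipschitz. Extend it using the injectivity of $T$, and let $\phi(x)$ be the value at $(x,0)$. Then $\phi$ is $1$-Lipschitz with respect to $d_f$, which implies \eqref{eq:local}. Also $d_T(\phi(x),\beta(x))\leq13E$, which with \eqref{eq:beta} completes the proof.
\end{proof}

\subsection{Efficient points in a general target}

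\begin{lemma}\label{lem:heavy}
There are $E$-efficient points with $E\lesssim\ell$ if $m\geq1$, and with $E=2\ell+8(\delta/\ell)(1+\log_2N)$ if $m=0$.
\end{lemma}

\begin{proof}
Let $\nu(b)$ be the maximum of $\sum_{a\in\cA}v_a^q$ over all antichains $\cA$, possibly empty, made from $b$ and its descendants. Let $\nu_0$ be the value at the root. The sum of $\nu$ over the children of $b$ is at most $\nu(b)$, and $v_b^q\leq\nu(b)$ if $b$ has a child.

For each branch $b$ with children, select a child $b'$ maximizing $\nu$, and call the step from $b$ to $b'$ \emph{heavy}. The steps to the other children are \emph{light}, and each of them at least halves $\nu$. The maximal chains of heavy steps partition $\BB$. On each of these chains, choose points $y_b$ in the compact sets $f(A_b)$ so as to minimize the sum of the distances between consecutive points. Then $d(y_b,f(x_b))\leq\ell$.

Consider any chain $b_0,\dots,b_k$ and points $z_j\in f(A_{b_j})$. If $b_i,\dots,b_{i'}$ is a single step, or consists of heavy steps, then
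\[
\sum_{j=i+1}^{i'}d(y_{b_{j-1}},y_{b_j})\leq\sum_{j=i+1}^{i'}d(z_{j-1},z_j)+w_{b_i}+w_{b_{i'}}.
\]
In the first case this is the triangle inequality. In the second, we first use minimality to replace $y_{b_j}$ by $z_j$ for $i<j<i'$. Let the light steps of the chain end at the indices $j_1<\dots<j_L$. Adding up, we find that \eqref{eq:efficient} holds with $E$ replaced by
\begin{equation}\label{eq:loss}
2\ell+2\sum_{i=1}^L\bigl(w_{b_{j_i-1}}+w_{b_{j_i}}\bigr).
\end{equation}
Note that $\nu(b_j)\leq2^{-i}\nu_0$ for $j\geq j_i$.

Suppose that $m\geq1$, so that $\nu_0\lesssim\ell^q$ by Lemma \ref{lem:packing}. For $i\geq3$ we have $j_i-2\geq j_{i-2}$, and \eqref{eq:child} gives
\[
w_{b_{j_i-1}}+w_{b_{j_i}}\leq v_{b_{j_i-2}}+v_{b_{j_i-1}}\leq2(2^{2-i}\nu_0)^{1/q}\lesssim2^{-i/q}\ell.
\]
The terms with $i\leq2$ are at most $2\ell$ each. Hence \eqref{eq:loss} is $\lesssim\ell$.

Suppose that $m=0$. Every $v_b$ equals $v=2\delta/\ell$, and $\nu_0\leq Nv^q$ by Lemma \ref{lem:finite}. If $L\geq2$, then $b_{j_{L-1}}$ has a child, so $v^q\leq2^{1-L}\nu_0$. Thus $L\leq1+\log_2N$. All widths are at most $v$, so \eqref{eq:loss} is at most $2\ell+4Lv$.
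\end{proof}

\subsection{Efficient points in a convex target}

\begin{lemma}\label{lem:collapse}
Let $Y$ have a conical bicombing, and let $p\in Y$ and $R>0$. There is a $1$-Lipschitz map $\Phi\colon Y\to Y$ that sends the closed ball $\overline B(p,R)$ to $p$ and moves no point by more than $R$.
\end{lemma}

\begin{proof}
Put $\Phi(y)=\sigma(p,y,t(y))$, where $t(y)=(1-R/d(p,y))_+$ and $t(p)=0$. Only the Lipschitz bound needs proof. Let $s=d(p,y)\geq s'=d(p,y')$, and write $t=t(y)\geq t'=t(y')$. We may assume that $s>R$. Since $t's'\geq s'-R$ and $R=(1-t)s$, we have $(t-t')s'\leq(1-t)(s-s')$. By \eqref{eq:conical},
\[
d(\Phi(y),\Phi(y'))\leq t\,d(y,y')+(t-t')s'\leq d(y,y').\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:convex}
If $m=0$, $\ell^2=2\delta$, and $Y$ has a conical bicombing, then there are $12\ell$-efficient points.
\end{lemma}

\begin{proof}
Let $r$ be as in \eqref{eq:rzero}, so that $rN=\ell/4$. By \eqref{eq:cover}, $\sum a_i^2<\delta$, and in particular $a_i\leq\ell$. Number the sets $S_1,S_2,\dots$ and choose $L$ with $\sum_{i>L}a_i^2\leq r\ell$. For $1\leq i\leq L$, let $\theta_i=a_i^2/\delta$, pick $p_i\in f(S_i)$, and let $\Phi_i$ be the map of Lemma \ref{lem:collapse} for the ball $\overline B(p_i,12\ell)$. Let $\theta_0=1-\sum_{i=1}^L\theta_i>0$ and let $\Phi_0$ be the identity.

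We average these maps. Set $\Psi_0=\Phi_0$,
\[
\Psi_i(y)=\sigma\Bigl(\Psi_{i-1}(y),\ \Phi_i(y),\ \frac{\theta_i}{\theta_0+\dots+\theta_i}\Bigr),
\]
and $\Psi=\Psi_L$. By \eqref{eq:conical} and induction, $\Psi$ moves points by at most $12\ell$, and
\[
d(\Psi(y),\Psi(y'))\leq\sum_{i=0}^L\theta_i\,d(\Phi_i(y),\Phi_i(y')).
\]
Put $y_b=\Psi(f(x_b))$.

Let $b'$ be a child of $b$, and let $\Sigma=\sum_{i\in I_b,\,i\leq L}a_i^2$. By Lemma \ref{lem:split}(c), $3\ell\leq d(f(x_b),f(x_{b'}))\leq6\ell$. For each $i$ occurring in $\Sigma$ we have $d(p_i,f(x_b))\leq6\ell$, so $\Phi_i$ sends both $f(x_b)$ and $f(x_{b'})$ to $p_i$. Hence
\[
d(y_b,y_{b'})\leq(1-\Sigma/\delta)\,d(f(x_b),f(x_{b'}))\leq d(f(x_b),f(x_{b'}))-6\Sigma/\ell.
\]
By Lemma \ref{lem:split}(b), $w_{b'}\leq3r+\Sigma/\ell$, so $6\Sigma/\ell\geq2w_{b'}-6r$. For $z\in f(A_b)$ and $z'\in f(A_{b'})$ we conclude that
\[
d(y_b,y_{b'})\leq d(z,z')+w_b-w_{b'}+6r.
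\]
Along a chain the widths telescope, and the total error is at most $\ell+6rN\leq3\ell$.
\end{proof}

\section{Proofs of Theorems \ref{thm:general}, \ref{thm:main} and \ref{thm:convex}}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $m\geq1$, define $\ell$ by \eqref{eq:ell}. If $m=0$, let $\ell=\sqrt{2\delta}$ when $Y$ has a conical bicombing, and $\ell=\sqrt{2\delta\log(e+1/\delta)}$ otherwise. Since $1/(\mu+2)=\alpha/(m+2\alpha)$, in every case we must achieve $d_\infty(f,h\circ\phi)\lesssim\ell$. If $\ell>1$, a one-point tree does this, because $\diam f(M)\lesssim1$.

If $\ell\leq1$, then Sections \ref{sec:branches} and \ref{sec:tree} apply. In the first case Lemma \ref{lem:heavy}, and in the second Lemma \ref{lem:convex}, gives $E$-efficient points with $E\lesssim\ell$. In the third case $\ell\geq\sqrt\delta$, so $1+\log_2N\lesssim\log(e+1/\delta)$, and Lemma \ref{lem:heavy} gives
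\[
E\lesssim\ell+\frac{\delta\log(e+1/\delta)}{\ell}\lesssim\ell.
\]
Proposition \ref{prop:tree} now provides $T$, $h$, $\phi$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:convex}]
By \eqref{eq:hat}, we may apply Theorem \ref{thm:general} with $M=Q_0$, $\alpha=1$, and $(2+m)^{m/2}\delta$ in place of $\delta$. Let $g=h\circ\phi$. By \eqref{eq:local}, $\length(\phi\circ\gamma)\leq\length(f\circ\gamma)$ for every path $\gamma$. Taking $\gamma$ to be a segment shows that $\phi$ is $1$-Lipschitz. Since $h$ is $1$-Lipschitz, $g$ has all the required properties.
\end{proof}

\end{document}
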